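# Evolutionary Minority Games: an exact scaling law for imitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Evolutionary Minority Game show that players segregate much more sharply if newcomers imitate other players. We solve this dynamic for large populations, in the version where a player's death rate is proportional to his average loss. For $N$ players, mutations of variance $V$ and any reward $0\le R<1$, we prove that the global loss approaches $\sigma^2\approx2.571\,[N^3V(1-R)/(1+R)]^{2/5}$ and that both peaks of the strategy distribution take the shape of an Airy function. The law holds for $N^{-3+\nu}\le V\ll N^{-1/2}$ with any $\nu>0$, and neither exponent can be improved. Imitation can thus reduce $\sigma^2$ to an arbitrarily small power of $N$, whereas without it $\sigma^2$ stays proportional to $N$.

## I. Introduction

In the Minority Game (MG) of Challet and Zhang [1], an odd number $N$ of players repeatedly choose between two options $\sigma_i=\pm1$, and the smaller group wins. Their coordination is measured by the global loss
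$$\sigma^2=\text{time average of }A^2,\qquad A=\sum_i\sigma_i .\tag{1}$$
Tossing coins gives $\sigma^2=N$, and the best possible value is 1.

The Evolutionary MG (EMG) of Johnson et al. [2] can be reduced to the following rules [3]. Player $i$ chooses $+1$ with probability $p_i$. Winners gain $R$ points, losers lose one, and a player whose score falls below $-d$ is replaced. For $R=1$, the population segregates towards $p=0$ and $p=1$. Hod and Nakar [4] found that for $R<1$ it can cluster around $p=1/2$ instead, and Chen, Wang and Yuan [5] gave an approximate theory of this transition.

Metzler and Horn [6] proposed that a new player should copy another one, with a small mutation of variance $V$. In their simulations, this lowered $\sigma^2$ from about $0.31N$ to $0.021N$ at $V=10^{-4}$. Smaller mutations did better still, and segregation survived for $R<1$. They left the analytical treatment open. Other imitation rules have also been simulated [7], but we know of no earlier calculation of the dependence on $N$ and $V$.

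This paper addresses two questions: 1.) Does imitation only reduce the prefactor of $N$, or does it change the power? 2.) How small must the mutations be, and which distribution of strategies results? We begin by specifying the model.

## II. The Evolutionary MG with imitation

Write $a=2p-1$ and $v=4p(1-p)$ for the mean and variance of a player's decision, and $\langle f\rangle=N^{-1}\sum_if(p_i)$. For given strategies, $A$ has mean $M=N\langle a\rangle$ and variance $S=N\langle v\rangle$. Thus $\sigma^2$ is the time average of $M^2+S$.

Let $h=\mathrm E\,\mathrm{sgn}A$, and let $z_i$ be the probability that the other $N-1$ players are tied. We have $\mathrm{sgn}A=\mathrm{sgn}(A-\sigma_i)+\sigma_i\mathbf 1_{A=\sigma_i}$. Taking expectations with and without a factor $\sigma_i$ gives
$$\mathrm E[\sigma_i\,\mathrm{sgn}A]=a_ih+v_iz_i .\tag{2}$$
The first term is due to the bias of the population, and the second is the player's own impact. Gaussian approximations of both appear in Ref. [5].

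Analytical work on the EMG commonly replaces the score by its drift, so that a player dies at a rate equal to his average loss divided by $d$ [6, 8]. We take this as the definition of the model and make no further approximation. With time in units of $2d/(1-R)$ rounds, player $i$ dies at rate
$$\gamma_i=\big(1+b\,a_ih+b\,v_iz_i\big)_+,\qquad b=\frac{1+R}{1-R}.\tag{3}$$
Since Eq. (2) averages to $\mathrm E|A|/N$, we have $1\le\langle\gamma\rangle\le\max_i\gamma_i\le1+b$. For $R=0$, Eq. (3) is also the limit of replacing each loser with a small probability. It leaves out the memory stored in the scores.

The successor copies a strategy drawn uniformly from the $N$ present ones. He adds a Gaussian of variance $V$, with reflection at 0 and 1. We write $Kf(p)$ for the average of $f$ over this mutation.

A rough argument suggests the relevant scales. Peaks of width $w$ give $S\sim Nw$ and $z_i\sim S^{-1/2}$. Selection acts across a peak in time $\sqrt S/w$, and mutation does so in time $w^2/V$. Equating the two leads us to define
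$$w=(V\sqrt N)^{2/5},\qquad n=Nw=(N^3V)^{2/5},\qquad\tau=\frac{w^2}V=\frac N{\sqrt n}.\tag{4}$$
This argument ignores the fluctuating bias $h$ and the randomness of copying, and it assumes that two peaks form. The following result settles these points. In it, $-\alpha=-1.01879\ldots$ is the first zero of the derivative of the Airy function.

**Theorem.** *Fix $0\le R<1$ and $\nu>0$. Let $N\to\infty$ with $V\ge N^{-3+\nu}$ and $V\sqrt N\to0$, and draw the initial strategies independently and uniformly. There is an $\eta>0$, depending only on $\nu$, such that with probability at least $1-\exp(-N^\eta)$ the following statements hold uniformly for $1/V\le t\le\exp(N^\eta)$.*

*(i) Averaged over any interval of length at least $\tau$, the global loss is $(1+o(1))\sigma_*^2$, where*
$$\sigma_*^2=\left(4\sqrt{2\pi}\,\alpha^3\,\frac{1-R}{1+R}\,N^3V\right)^{2/5}.\tag{5}$$

*(ii) A fraction $\frac12+o(1)$ of the players lies on each side of $p=\frac12$. On each side, the distance from the nearer end, in units of $\sigma_*^2/4N$, converges in distribution to the density proportional to $\mathrm{Ai}(\alpha(x-1))$, $x\ge0$.*

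Airy profiles are known from deterministic mutation–selection equations with a locally linear fitness [9]. Here the equation has to be derived from the game, and the slope of the fitness depends on its solution.

The range of $V$ has the best possible exponents. For $V\ll N^{-3}$, Eq. (5) would contradict $\sigma^2\ge1$. At the other end, the theorem covers every sequence with $V\sqrt N\to0$. By a diagonal argument, Eq. (5) therefore holds within a factor of 2 for large $N$ when $V\sqrt N$ is a small constant. In that case $\sigma^2$ is proportional to $N$.

For comparison, suppose that a player is replaced by a mutated copy of *himself*. Then $\langle f\rangle$ changes at the expected rate $\langle\gamma(Kf-f)\rangle$. The function
$$f=-\sum_{j\ge1}\frac{4\cos2\pi jp}{\pi^2j^2\,(1-e^{-2\pi^2j^2V})}$$
is $O(1/V)$ and satisfies $f-Kf=v-\frac23$. Over periods much longer than $1/V$, the expected average of $\langle\gamma v\rangle$ is thus at least $\frac23-o(1)$. Since $\gamma_i\le2/(1-R)$,
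$$\mathrm E\,\sigma^2\ge\Big(\frac{1-R}3-o(1)\Big)N.\tag{6}$$
The choice $f=v$ gives the same bound for uniformly random replacement. With imitation and $V=N^{-3+\nu}$, the loss is only of order $N^{2\nu/5}$.

The next four sections prove the theorem.

## III. Balance between the two sides

Below, $c$ and $C$ denote positive constants that may depend on $R$ and on parameters already fixed. For an observable $X$, let $\mathcal DX$ be its expected rate of change, and $\Gamma X$ the sum of its squared jumps weighted with their rates. We use two standard estimates, proved in Appendix A.

*Barrier estimate.* Let $X$ start at or below 0, have jumps of size at most $1/\kappa$ with $\kappa\le N$, and move at speed at most $N$ between jumps. Suppose that $\mathcal DX\le-\kappa\Gamma X$ whenever $0\le X\le x_0$. Then $X$ reaches $x_0$ within time $T$ with probability at most $CN^2(1+T)e^{-\kappa x_0}$.

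*Fluctuation estimate.* Let $\Gamma X$ and the jumps of $X$ be at most $C/N$, and let $x_0\le1\le T$. Then the martingale $X-\int\mathcal DX$ moves by more than $x_0$ within time $T$ with probability at most $2e^{-cNx_0^2/T}$.

Both estimates apply between stopping times. We stop the process when any of the bounds claimed below first fails, so each may be proved assuming the others. All exponents will be at least $c\min(n^{1/8},N^{0.02})$. For small $\eta$, the total failure probability up to time $\exp(N^\eta)$ is therefore below $\exp(-N^\eta)$, and we work outside this event.

For population averages, the rules give
$$\mathcal D\langle f\rangle=\langle\gamma\rangle\langle Kf-f\rangle-\mathrm{cov}(\gamma,f).\tag{7}$$
If $f'$ is Lipschitz, Itô's formula for reflected Brownian motion gives
$$Kf-f=\tfrac12\int_0^VK_sf''\,ds+f'(0)j_0-f'(1)j_1 .\tag{8}$$
Here $K_s$ is the mutation of variance $s$, and $j_0,j_1\ge0$ are expected local times.

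We also need the Berry–Esseen and local limit theorems for independent signs [10]. With universal error constants, and for $k$ of the parity of $N$, they state that
$$h=\mathrm{erf}\frac M{\sqrt{2S}}+O(S^{-1/2}),\qquad\Pr(A=k)=\sqrt{\frac2{\pi S}}\,e^{-(k-M)^2/2S}+O(S^{-1}).$$
In particular, $z_i\le C/\sqrt{1+S}$. With $A'=A-\sigma_i-\sigma_j$, we have
$$z_i-z_j=(p_i-p_j)\big(\Pr(A'=1)-\Pr(A'=-1)\big),$$
so $|\gamma_i-\gamma_j|\le C|p_i-p_j|$. If $S\to\infty$ and $M/\sqrt S\to0$, then $h\to0$ and, with $z=\sqrt{2/(\pi S)}$,
$$z_i=z(1+o(1)),\qquad v_iz_i-v_jz_j=z(v_i-v_j)+o(z)|p_i-p_j| .\tag{9}$$

Put $\varepsilon=n^{-1/16}$ and $\Sigma=S+\sqrt n$, and let $u$ be the population variance of $a$. We claim that, as long as $u$ exceeds a fixed $u_0>0$,
$$|M|\le2\varepsilon\sqrt\Sigma\qquad\text{for }t\ge t_0=N^{-1/4}.\tag{10}$$

Let $X=M/\sqrt\Sigma$ and suppose that $X\ge\varepsilon$, so that $M\ge n^{3/16}$. Then $h\ge c\varepsilon$. This follows from Chebyshev's inequality if $S\le M^2/4$, and from the Berry–Esseen bound otherwise.

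The function $(1+bha)_+$ is nondecreasing, and it is linear for $a\ge\langle a\rangle$. Its covariance with $a$ is therefore at least $bh\langle(a-\langle a\rangle)_+^2\rangle\ge bhu^2/16$. Equation (7) yields
$$\mathcal DM\le-cN\varepsilon+CN\sqrt V+C\sqrt S\le-cN\varepsilon .$$
A jump changes $X$ by $\Delta M/\sqrt\Sigma+O((1+|X|)/\Sigma)$. Hence $\mathcal DX\le-cN\varepsilon/\sqrt\Sigma$ and $\Gamma X\le CN/\Sigma$, provided that $1+|X|\ll\varepsilon\sqrt\Sigma$.

Initially, $S\ge N/2$ and $|X|\le2N^{0.01}$ by Hoeffding's inequality. Fewer than $N^{4/5}$ players die before $t_0$, so $\Sigma\ge N/3$ until then. Let $e(t)$ fall linearly from $2N^{0.01}$ to 0 during $[0,t_0]$ and vanish afterwards. Its speed is $o(\varepsilon\sqrt N)$. The barrier estimate for $X-\varepsilon-e(t)$, with $\kappa=c\varepsilon n^{1/4}$ and $x_0=\varepsilon$, gives the upper bound in Eq. (10). The lower bound is symmetric.

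Finally, let $\gamma_0+\beta a$ be the linear function that agrees with $(1+bha)_+$ at $a=\pm1$, and write
$$\gamma_i=\gamma_0+\beta a_i+r_i .$$
We always have $|r_i|\le Cv_i$. If $S\ge\sqrt n$, Eq. (10) makes Eq. (9) applicable, and then $\gamma_0=1$, $\beta=bh$ and $r_i=bv_iz_i$. In either case,
$$\langle|r|\rangle\le C\sqrt{S+n}\,/N .\tag{11}$$

## IV. The onset of segregation

Fix a small $\delta>0$. We show that $\langle v\rangle$ falls to $\delta$ at a time $t_1=O(\sqrt N)$.

Take a smooth function $0\le\psi_0\le1$, supported inside $(0,\delta/16)$, with integral $I>0$. Let $\psi_1$ be its mirror image. Integrating from $t_0$, define
$$\Lambda=b\!\int\! h\,dt,\qquad Z=b\!\int\! z\,dt,\qquad\Xi=\int(\langle\gamma\rangle-1)\,dt,\qquad G_j=\psi_je^{\Lambda a+Zv-\Xi}.$$
Follow the process until $\langle v\rangle\le\delta$, or until $Z+|\Lambda|$ reaches $B=1+(4/\delta)\ln(2/I)$. During this stage $z$ is of order $N^{-1/2}$, so the stage lasts a time $O(\sqrt N)$. By Eqs. (7)–(9),
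$$\mathcal D\langle G_j\rangle=\langle\gamma\rangle\langle KG_j-G_j\rangle+\langle(1+bha+bzv-\gamma)G_j\rangle=o(N^{-1/2}).$$
The fluctuation estimate with $x_0=N^{-1/8}$ gives $\langle G_j\rangle=I+o(1)$ throughout.

Since $\langle\gamma\rangle-1=bz(\langle v\rangle+o(1))$, we have $\Xi\ge\delta Z/2$. On both supports $v\le\delta/4$, and on one of them $\Lambda a\le-|\Lambda|/2$. Consequently,
$$I/2\le\exp(-|\Lambda|/2-\delta Z/4).$$
Thus $Z+|\Lambda|$ never reaches $B$, and the stage ends with $\langle v\rangle\le\delta$.

Moreover, each support holds at least a fraction $Ie^{-B}/2$ of the players. This bounds $u$ from below in terms of $\delta$ alone, and we choose $u_0$ smaller than that bound.

## V. Narrowing of the peaks

The main obstacle is that the bias $\beta$ need not be small compared with the self-impact. We remove it by a time-dependent reweighting of the players, in the spirit of the Doss–Sussmann transformation [11].

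For a small constant $y_0$ and a large constant $L$, define for $t\ge t_1$
$$y=\max\{y_0-V(t-t_1),\,Lw\},\qquad\zeta=(Ny)^{-1/2},\qquad\dot\theta=\beta-\zeta\theta,\quad\theta(t_1)=0 .$$
Let $0\le\chi\le1$ be smooth, equal to 1 on $[0,\frac13]$, with $\chi(p)+\chi(1-p)=1$. For a constant $\vartheta$, the peak at $p=0$ is described by the weighted average
$$[f]=\frac{\langle Wf\rangle}{\langle W\rangle},\qquad W=\chi(p)\,e^{2(\theta+\vartheta)p}.$$
Cov and Var now refer to this average. The other peak is treated by the reflection $p\to1-p$, $\theta\to-\theta$.

Let $\varphi=v$ where $v\ge w$, and $\varphi=(v^2+w^2)/2w$ elsewhere. Take $\vartheta=\vartheta_0$, a small positive constant. We claim that for all $t\ge t_1$ and for both peaks,
$$|\theta|\le C(y+N^{-1/8})<\vartheta_0,\qquad[\varphi]\le y .\tag{12}$$

While these bounds hold, Eqs. (4), (10) and (11) give
$$\langle v\rangle\le Cy,\qquad|\langle a\rangle|+\langle|r|\rangle\le C\zeta y,\qquad V\le w^2\zeta y .\tag{13}$$
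It follows that $u\ge\frac12$ and $\langle\chi\rangle=\frac12+O(y)$. These constants do not depend on $\vartheta_0$, $y_0$, $L$ or $\delta$.

### A. The accumulated bias

Let $G=-\cos(\pi p)\,e^{\theta a}$. Comparing values at $a=\pm1$ shows that $G=\sinh\theta+a\cosh\theta+O(v)$. Hence $\langle G\rangle=\sinh\theta+O(y)$, and similarly $\langle aG\rangle\ge\frac12$. By Eq. (7),
$$\mathcal D\langle G\rangle=\langle\gamma\rangle\langle KG-G\rangle+\beta\langle a\rangle\langle G\rangle-\mathrm{cov}(r,G)-\zeta\theta\langle aG\rangle .$$
For $\theta\ge0$ we have $G'(0)\le0\le G'(1)$, so both boundary terms in Eq. (8) are nonpositive. Therefore $\mathcal D\langle G\rangle\le-\zeta\theta/2+C\zeta y$.

For a large constant $B'$, set $X=\langle G\rangle-B'y-N^{-1/8}$. It starts below 0, and $\Gamma X\le C/N$. Whenever $X\ge0$, we have $\mathcal DX\le-c\zeta N^{-1/8}$. The barrier estimate applies with $\kappa=cN^{3/8}$ and $x_0=N^{-1/8}$. Together with its mirror image, it proves the bound on $\theta$, provided that $y_0$ is small compared with $\vartheta_0$.

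### B. The width of a peak

Suppose that $|\theta|\le|\vartheta|\le1$, $|f|+|f'|\le C$, $|f''|\le C/w$ and $f'(0)=0$. Appendix B shows that
$$\begin{aligned}\mathcal D[f]={}&\frac{\langle\gamma\rangle}{2\langle W\rangle}\int_0^V\langle K_s(Wf'')\rangle\,ds+J-\mathrm{Cov}(f,r)-\zeta\theta\,\mathrm{Cov}(f,a)\\&+O\big(V(|\vartheta|+y+n^{-1})\big)+O\big(N^{-1}\sqrt{\mathrm{Var}f\,\mathrm{Var}\,p}\big),\end{aligned}\tag{14}$$
and that $\Gamma[f]\le C(\mathrm{Var}f+V)/N$. The boundary term $J$ is zero or has the sign of $\vartheta\,(f(0)-[f])$. The bias has cancelled from Eq. (14).

We apply this to $f=\varphi$ when $y/2\le[\varphi]\le y$. Then $J\le0$. Also, $S$ is of order $Ny$, so Eq. (9) holds with $z$ of order $\zeta$.

Let $q$ be the weight of the players with $p\le w$. They have $\varphi\le5w$, so Chebyshev's inequality gives $q\le C\,\mathrm{Var}\varphi/y^2$. Hence
$$\mathrm{Var}\,v\le2\,\mathrm{Var}\varphi+w^2q\le C\,\mathrm{Var}\varphi .$$
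At least half the weight lies at points $p'\le\frac14$. For these, $|v(p)-v(p')|\ge|p-p'|/3$ whenever $p\le\frac23$. Averaging over $p$ and $p'$ gives $\mathrm{Var}\,p\le C\,\mathrm{Var}\,v\le C\,\mathrm{Var}\varphi$.

Since $\varphi$ is a nondecreasing, 1-Lipschitz function of $v$, we have $\mathrm{Cov}(\varphi,v)\ge\mathrm{Var}\varphi$. Equation (9) now yields
$$\mathrm{Cov}(\varphi,r)\ge c\,\zeta\,\mathrm{Var}\varphi .$$
This term dominates the $\theta$ term and the last error in Eq. (14) if $y_0$ is small.

For the mutation term, note that $\varphi''\le-8+(24/w)\mathbf 1_{v\le w}$. On the support of $W$, the condition $v\le w$ implies $p\le w/2$. A mutation reaches this region from $p>w$ with probability at most $2e^{-\tau/8}=o(w)$. The first term of Eq. (14) is therefore at most
$$-(4-o(1))V+CVq/w\le-(4-o(1))V+CL^{-3/2}\zeta\,\mathrm{Var}\varphi ,$$
where we used $V/(wy^2)=\zeta(w/y)^{3/2}$.

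Choose first $\vartheta_0$ and then $y_0$ small enough, and $L$ large enough. We obtain
$$\mathcal D[\varphi]\le-c\,\zeta\,\mathrm{Var}\varphi-2V .\tag{15}$$
Finally, choose $\delta$ so small that $[\varphi]\le y_0/2$ at time $t_1$.

Set $X=[\varphi]/y-\frac12$. For $0\le X\le\frac12$, we have
$$\mathcal DX\le-c\,\zeta(\mathrm{Var}\varphi+V)/y,\qquad\Gamma X\le C(\mathrm{Var}\varphi+V)/(Ny^2).$$
Since $\zeta Ny\ge\sqrt n$, the barrier estimate applies with $\kappa=c\sqrt n$ and $x_0=\frac12$. This proves Eq. (12).

In particular, from time $1/(2V)$ onwards, $S\le Cn$ and $|\theta|\le\vartheta_N:=C(w+N^{-1/8})$.

## VI. The shape of the peaks

### A. The limiting equation

We now measure time in units of $\tau$ and set $x=p/w$. We use both shifts $\vartheta=\pm\vartheta_N$. Since $\vartheta_N\to0$, the two weights agree up to a factor $1+o(1)$.

Let $\psi(x)$ be a nonincreasing $C^2$ function with compact support and $\psi'(0)=0$. Apply Eq. (14) to $f=w\psi(p/w)$. Using $[p]\le Cw$ and $\sqrt V/w\to0$, we find that the drift in the new time is
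$$\tfrac12\langle\gamma\rangle[\psi'']-\tau\,\mathrm{Cov}(\psi,r)+\tau J/w+o(1).\tag{16}$$
The second term is at most $C\|\psi\|_\infty$ in size, by Eq. (11). The boundary term is nonnegative for one shift and nonpositive for the other. Dropping it therefore gives a lower and an upper bound for the same drift, up to $o(1)$ in $[\psi]$.

By the fluctuation estimate, the martingale part moves by at most $n^{-1/8}$ in each unit of time. We impose this for both peaks and both shifts, and for a slowly growing number of members of a countable dense family of such $\psi$.

Now take any sequence of population sizes, of realizations obeying all our estimates, and of original times $t_N\ge1/V$. It suffices to prove the theorem along a subsequence. Shift $t_N$ to 0. The available past has length at least $1/(2V\tau)\to\infty$.

The increments of $[\psi]$ are at most $C|\Delta t|+o(1)$, and $[x]\le C$. Along a subsequence, each peak therefore converges weakly, locally uniformly in time, to probability measures $P_t$, $t\le0$. Their means $\bar x(t)$ are bounded.

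We first exclude that $S$ becomes too small. Choose $0\le\psi\le1$ equal to $1-x^2$ near 0, so that $\psi''\le-2+C(1-\psi)$. Put $\psi_\lambda(x)=\psi(x/\lambda)$. For small fixed $\lambda$, Eq. (16) shows that $P_t(1-\psi_\lambda)$ grows at rate at least 1 whenever it is below a certain $c>0$. It is nonnegative at all earlier times, so it cannot be below $c$. Thus $S\ge cn$ for large $N$, on any bounded time interval.

Equation (9) now applies, and $\langle\gamma\rangle\to1$. With
$$s_N=4b\sqrt{\frac{2n}{\pi S}},\qquad\xi_N=\frac{[v]}{4w},$$
the second term of Eq. (16) equals $-s_N([x\psi]-\xi_N[\psi])+o(1)$.

Pass to weak-$*$ limits $s_N\to s$ and $s_N\xi_N\to\mu$. The upper and lower bounds coincide in the limit and give
$$\frac d{dt}P_t(\psi)=\tfrac12P_t(\psi'')-s\,P_t(x\psi)+\mu\,P_t(\psi).$$
By linearity and density, this holds for all compactly supported $C^2$ functions with $\psi'(0)=0$. Inserting $\psi_\lambda$ and letting $\lambda\to\infty$ shows that $\mu=s\bar x$.

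Hence $\int s_N(\xi_N-\bar x)\,dt\to0$ on bounded intervals. Weak convergence also gives $\liminf\xi_N\ge\bar x$ at each time. Since $s_N$ is bounded above and below, it follows that $\xi_N\to\bar x$ locally in $L^1$. In other words, rare undecided players make no separate contribution to the loss.

Denote the means of the two peaks by $\bar x_0$ and $\bar x_1$. We have shown that $S/4n\to(\bar x_0+\bar x_1)/2$ locally in $L^1$, and that each peak solves
$$\partial_tP=\tfrac12\partial_x^2P-s(t)(x-\bar x)P,\qquad s=\frac{2b\sqrt{2/\pi}}{\sqrt{(\bar x_0+\bar x_1)/2}},\tag{17}$$
with a reflecting boundary at 0. For almost all $t\le0$, $s$ lies between two positive constants.

### B. Uniqueness of the solution

By the Feynman–Kac formula, $P_t$ is the law of the endpoint of a reflected Brownian path $\omega$, weighted by $\exp(-\int s\,\omega\,dt)$. The path may be started at any earlier time $t'$, with law $P_{t'}$.

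Consider constant $s$ first. The Neumann operator $H=-\frac12\partial_x^2+sx$ has discrete spectrum and the simple ground state $\mathrm{Ai}((2s)^{1/3}x-\alpha)$. As a probability density, this state has mean $\alpha(2s)^{-1/3}$.

As $t'\to-\infty$, the weighted law and its mean converge to the ground state and its mean, uniformly over initial laws with bounded mean. Indeed, $e^{-H}P_{t'}$ is bounded in $L^2$, and its overlap with the ground state is bounded below by tightness. The function $e^{-H}(1+x)$ is square integrable. The spectral gap then gives both convergences.

Next, increasing the function $s(t)$ can only lower the final mean. To see this, discretize time. Up to factors depending on a single variable, the transition density from $x$ to $x'$ is $\cosh(xx'/\Delta t)$, which is log-supermodular. So is the density of the weighted path. The FKG inequality states that increasing functions are positively correlated under such a density [12]. Raising $s$ multiplies the weight by a decreasing function of the path, and therefore lowers the mean endpoint.

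Let $s_-$ and $s_+$ be the essential infimum and supremum of $s$ on $t\le0$. Comparing with these constants and letting $t'\to-\infty$ gives, for both peaks,
$$\alpha(2s_+)^{-1/3}\le\bar x(t)\le\alpha(2s_-)^{-1/3}.$$
With $k=2b\sqrt{2/(\pi\alpha)}$, Eq. (17) now implies
$$s_-\ge k(2s_-)^{1/6},\qquad s_+\le k(2s_+)^{1/6}.$$
Thus $s_-$ is at least, and $s_+$ at most, the unique positive solution of $s=k(2s)^{1/6}$. So $s$ is constant, and both peaks equal the ground state $\mathrm{Ai}(\alpha(x/\bar x-1))$, up to normalization, with
$$\bar x^{5/2}=\frac{\alpha^3}{4b}\sqrt{\frac\pi2}.\tag{18}$$

This gives $4n\bar x=\sigma_*^2$. Statement (ii) follows because $\langle\chi\rangle\to\frac12$. Moreover, $|S/\sigma_*^2-1|$ averages to $o(1)$ over every interval of length $\tau$, and $M^2=o(S)$ by Eq. (10). This is statement (i), and the theorem is proved.

## VII. Concluding remarks

We have shown that imitation changes the power of $N$ in the global loss. Starting from random strategies, the population splits into two Airy peaks within a time $1/V$ and keeps this shape for a stretched-exponential time. The reward $R<1$ enters only through a prefactor. Very small losses were already known for specially designed strategies [13]. Here they arise from copying and selection alone.

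The result has three limits. First, it concerns the death rates (3), and we do not claim it for explicit score thresholds, whose memory can produce oscillations [4]. Second, it excludes $R=1$, where the constant part of the death rate vanishes, so it does not predict the value $0.021N$ of Ref. [6]. Third, it describes a very long-lived state rather than the limit $t\to\infty$ at fixed $N$. These cases, and the game with more than two choices, remain open.

## Appendix A: The barrier and fluctuation estimates

For $|x|\le1$, we have $e^x\le1+x+x^2$. If the jumps of $X$ are at most $1/\kappa$, it follows that
$$\mathcal De^{\kappa X}\le\kappa e^{\kappa X}(\mathcal DX+\kappa\Gamma X).$$
Under the barrier assumptions, this is nonpositive for $0\le X\le x_0$. For $X<0$, it is at most $CN^2$, since the total jump rate is at most $CN$. Stop when $X$ reaches $x_0$. Then $\mathrm Ee^{\kappa X}\le1+CN^2T$, and Markov's inequality gives the barrier estimate.

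The same inequality shows that $\exp\big(\pm\kappa(X-\int\mathcal DX)-\kappa^2\int\Gamma X\big)$ is a supermartingale. The maximal inequality with $\kappa=cNx_0/T$ gives the fluctuation estimate.

## Appendix B: The drift of a weighted average

Put $\tilde f=f-[f]$, $G=W\tilde f$ and $D=\sqrt{\mathrm{Var}f\,\mathrm{Var}\,p}$. Replacing $p_i$ by $p'$ changes $[f]$ by exactly
$$\frac{G(p')-G(p_i)}{N\langle W\rangle+W(p')-W(p_i)}.\tag{B1}$$
The function $G$ is Lipschitz, so $KG^2\le2G^2+CV$. This gives the bound on $\Gamma[f]$.

For fixed $p'$, the terms with $G(p_i)$, summed with rates $\gamma_i$, give $-\mathrm{Cov}(f,\gamma\rho)$, where
$$\rho(p)=\frac{N\langle W\rangle}{N\langle W\rangle+W(p')-W(p)}.$$
Both $\rho-1$ and $\rho'$ are $O(1/N)$, and $\gamma$ is Lipschitz across players. By Cauchy–Schwarz, the contribution is $-\mathrm{Cov}(f,\gamma)+O(D/N)$.

The motion of $\theta$ adds $(\beta-\zeta\theta)\mathrm{Cov}(f,a)$. Since $\mathrm{Cov}(f,\gamma)=\beta\,\mathrm{Cov}(f,a)+\mathrm{Cov}(f,r)$, the terms with $\beta$ cancel.

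The terms with $G(p')$ give
$$\frac1{N\langle W\rangle}\sum_i\gamma_i\langle K(W_i\tilde f)\rangle,\qquad W_i=\frac{N\langle W\rangle\,W}{N\langle W\rangle+W-W(p_i)}.$$
As before, $\langle W_i\tilde f\rangle=O(D/N)$. We may therefore replace $K$ by $K-1$ and apply Eq. (8).

There is no boundary term at $p=1$, because $W$ vanishes near it. The term at $p=0$ is a nonnegative multiple of $W_i'(0)\tilde f(0)$. Since $W_i$ is an increasing function of $W$, its slope at 0 has the sign of $\theta+\vartheta$. This is the stated property of $J$.

In the integral term, $W_i-W$ is $O(1/N)$ in the $C^2$ norm. Replacing $W_i$ by $W$ thus costs $O(V/(Nw))=O(V/n)$.

It remains to bound $(W\tilde f)''-Wf''=2W'f'+W''\tilde f$. This is $O(|\vartheta|)$ on $[0,\frac13]$, bounded on $[\frac13,\frac23]$, and zero beyond. Only a fraction $O(y)$ of the players lies in $[\frac14,\frac34]$. From outside that interval, a mutation reaches $[\frac13,\frac23]$ with probability at most $2e^{-c/V}=O(1/n)$. Collecting the terms gives Eq. (14).
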